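\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}

\title{Profinite groups with few word values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a word $w$ takes fewer than $2^{\aleph_0}$ values in a
profinite group $G$, then the verbal subgroup $w(w(G))$ is finite. This
confirms a conjecture of Acciarri and Shumyatsky that such a group satisfies
an identity. We also show, for an arbitrary word $w$, that $w(w(G))$ has open
centraliser whenever each $w$-value does, and we extend Shalev's theorem on
restricted centralisers to all non-commutator words. Finally, we give a
finitely generated abstract group which satisfies a coset identity but no
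identity.
\end{abstract}
\maketitle

\section{Introduction}

Conditions on the values of a word $w$ often have strong consequences for the
verbal subgroup $w(G)$ of a profinite group $G$. One much studied condition is
that there are few values. Detomi, Morigi and Shumyatsky~\cite{DMS16} proved
that if $w$ is a multilinear commutator with countably many values in $G$, then
$w(G)$ is finite. Detomi, Klopsch and Shumyatsky~\cite{DKS} weakened the
hypothesis to fewer than $2^{\aleph_0}$ values, and obtained the same conclusion
for several other words, including $x^2$, $x^3$ and $x^6$, and for all words in
nilpotent profinite groups. Words for which this conclusion always holds are
called strongly concise.

For an arbitrary word much less has been known. Acciarri and Shumyatsky
conjectured in \cite[Conjecture~5.4]{AS17} that a profinite group in which a
non-trivial word has only countably many values satisfies a non-trivial
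identity. They observed that such a group satisfies a coset identity, and they
verified the conjecture for the word $x^p$ with $p$ a prime.

We prove the conjecture for every word, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $w$ be a non-trivial word which takes fewer than $2^{\aleph_0}$ values in a
profinite group $G$. Then $w(w(G))$ is finite. In particular, $G$ satisfies a
non-trivial identity.
\end{theorem}

Thus $w(G)$ is always an extension of a finite group by a group in which $w$ is
an identity. We do not assert that $w(G)$ itself is finite. The proof is
elementary, and it rests on showing that every word behaves as a strongly
concise word in a profinite group whose FC-centre is dense; see
Theorem~\ref{thm:dense}.

The same method applies to conditions on centralisers. A subset of $G$ is said
to have \emph{restricted centralisers} if the centraliser in $G$ of each of its
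elements is finite or open. Shalev~\cite{Shalev94} showed that if this holds
for the whole of $G$, then $G$ is virtually abelian. If it holds for the values
of a multilinear commutator $w$, then $w(G)$ is virtually abelian
by~\cite{DMS20}. The words $x^n$ were treated recently in~\cite{AS26}. Our next
two results are not tied to a particular shape of word.

\begin{theorem}\label{thm:open}
Let $w$ be a non-trivial word and let $G$ be a profinite group in which every
$w$-value has open centraliser. Then the centraliser of $w(w(G))$ is open. In
particular, $G$ satisfies a non-trivial identity.
\end{theorem}

\begin{theorem}\label{thm:restricted}
Let $w$ be a word and let $G$ be a profinite group in which the $w$-values have
restricted centralisers. Suppose that $w$ is not a commutator word, or that some
$w$-value has infinite order. Then $G$ has an open normal subgroup $T$ such that
$w(w(T))\le Z(T)$.
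\end{theorem}

For $w=x$ this is Shalev's theorem. For $w=x^n$, the case studied
in~\cite{AS26}, it says that $T/Z(T)$ has exponent dividing $n^2$. We have not
been able to decide whether Theorem~\ref{thm:restricted} remains true for a
commutator word all of whose values have finite order.

One might hope to deduce the conjecture of Acciarri and Shumyatsky from the
coset identity alone. The relation between coset identities and identities is
studied in \cite{WZ,BG}, and Shalev~\cite{Shalev00} conjectured that a finitely
generated pro-$p$ group with a coset identity has an identity. As recorded in
\cite[Section~1.1]{KOTVW}, all known groups with a coset identity satisfy an
identity. Our last result shows that this is not so for abstract groups in
general.

\begin{theorem}\label{thm:coset}
Let $Q$ be a non-trivial finite group of odd order. There exist a finitely
generated group $\Gamma$, a normal subgroup $N$ with $\Gamma/N\cong Q$, and a
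positive integer $n$ such that
\begin{enumerate}
\item[\textup{(i)}] $g^n=1$ for all $g\in\Gamma\setminus N$;
\item[\textup{(ii)}] $N$ contains a non-abelian free group and has no proper
subgroup of finite index.
\end{enumerate}
Hence $\Gamma$ satisfies a coset identity but no identity, and $N$ satisfies no
coset identity.
\end{theorem}

This is a short application of Adian's periodic products~\cite{Adian}. Related
groups, which contain free subgroups and satisfy a Burnside law with
probability~$1$, were constructed by Goffer and Greenfeld~\cite{GG}. The group
$\Gamma$ is not residually finite, so it does not bear on Shalev's conjecture.

\medskip

\noindent\textit{Notation.} A word $w=w(x_1,\dots,x_k)$ is an element of an
abstract free group. It is a \emph{commutator word} if every variable has
exponent sum zero. Subgroups of profinite groups are closed unless they are
called abstract. In particular, $w(G)$ is the closed subgroup generated by the
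$w$-values of $G$. We write $G^{(k)}$ for the direct product of $k$ copies of
$G$. The \emph{FC-centre} of $G$ is the abstract subgroup of all elements with
open centraliser. A non-trivial word $w$ is a \emph{coset identity} of a group
if there are a subgroup $H$ of finite index and elements $g_1,\dots,g_k$ with
$w(g_1h_1,\dots,g_kh_k)=1$ for all $h_1,\dots,h_k\in H$. For background on
profinite groups see~\cite{RZ}.

\medskip

\noindent\textit{Organisation.} Section~\ref{sec:prelim} contains the auxiliary
facts that we need. In Section~\ref{sec:fc} we study word values in subgroups
generated by elements with open centralisers, and we deduce
Theorems~\ref{thm:open} and~\ref{thm:restricted}. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:main}, and Theorem~\ref{thm:coset} in
Section~\ref{sec:coset}.

\section{Preliminaries}\label{sec:prelim}

An abstract group is an \emph{FC-group} if all its conjugacy classes are
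finite. The following facts go back to Neumann~\cite{Neumann}.

\begin{lemma}\label{lem:FC}
Let $D$ be an FC-group.
\begin{enumerate}
\item[\textup{(i)}] If $F$ is a finitely generated subgroup of $D$, then the
elements of finite order in $F$ form a finite subgroup.
\item[\textup{(ii)}] The derived subgroup $D'$ is periodic.
\item[\textup{(iii)}] If $D_0$ has finite index in $D$, then $D=FD_0$ for some
finitely generated normal subgroup $F$ of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The centre of a finitely generated subgroup $F$ is the intersection of the
centralisers in $F$ of its generators, so it has finite index. By Schur's
theorem $F'$ is finite. Since $F/F'$ is finitely generated abelian, (i) follows.
Every element of $D'$ lies in $F'$ for some such $F$, which gives (ii). For
(iii), take the subgroup generated by the finitely many conjugates of the
elements of a transversal.
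\end{proof}

Part (i) of the next lemma is also the starting point of~\cite{DKS}.

\begin{lemma}\label{lem:few}
Let $w$ be a word with fewer than $2^{\aleph_0}$ values in a profinite group
$G$. Then
\begin{enumerate}
\item[\textup{(i)}] every $w$-value has open centraliser;
\item[\textup{(ii)}] if $w$ is not a commutator word, then $G$ is periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
If a subgroup $H$ has infinite index in $G$, then $G/H$ is a compact Hausdorff
space without isolated points, so it has at least $2^{\aleph_0}$ elements.
Conjugates of $w$-values are $w$-values, and (i) follows.

Suppose that some variable has exponent sum $e\ne0$ in $w$. Setting the other
variables equal to~$1$, we see that all $e$th powers are $w$-values. For
$g\in G$, the closed subgroup generated by $g^e$ consists of the $e$th powers of
the elements of the closed subgroup generated by $g$. It therefore has fewer
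than $2^{\aleph_0}$ elements, and so it is finite.
\end{proof}

For a word $w=w(x_1,\dots,x_k)$, define a word in $k^2$ variables by
\[
w^{(2)}=w\big(w(x_{11},\dots,x_{1k}),\dots,w(x_{k1},\dots,x_{kk})\big).
\]
Its values in $G$ lie in $w(w(G))$.

\begin{lemma}\label{lem:iterate}
If $w$ is non-trivial, then so is $w^{(2)}$.
\end{lemma}

\begin{proof}
The $k$ elements $w(x_{i1},\dots,x_{ik})$ have infinite order and lie in
distinct factors of a free product. Hence they freely generate a free group of
rank $k$, and $w$ does not vanish on them.
\end{proof}

We next recall the theorems of Wilson and Zelmanov on periodic profinite
groups. They are needed only for Theorem~\ref{thm:restricted}.

\begin{theorem}[{\cite[Theorem 1]{Wilson}, \cite{Zelmanov}}]\label{thm:WZ}
A periodic profinite group is locally finite. It has a finite series of closed
characteristic subgroups in which every factor is a pro-$p$ group for some prime
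$p$ or a Cartesian product of finite simple groups.
\end{theorem}

\begin{lemma}\label{lem:periodic}
An infinite periodic profinite group $G$ has an open subgroup $L$ such that
$C_G(x)$ is infinite for every $x\in L$.
\end{lemma}

\begin{proof}
Let $\overline L=L/K$ be the highest infinite factor in the series of
Theorem~\ref{thm:WZ}. Then $L$ is open in $G$. Let $x\in L$. We first show that
$C_{\overline L}(\overline x)$ is infinite.

If $\overline L$ is a Cartesian product of finite simple groups, then there are
infinitely many factors, and each contains a non-trivial element commuting with
$\overline x$. Suppose that $\overline L$ is a pro-$p$ group. Let $U$ be any open
normal subgroup of $\overline L$ and choose $1\ne a\in U$. By local finiteness
$P=\langle\overline x,a\rangle$ is a finite $p$-group, so its non-trivial normal
subgroup $P\cap U$ meets $Z(P)$ non-trivially. Thus
$C_{\overline L}(\overline x)$ meets every open normal subgroup non-trivially,
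and so it is infinite.

Given $m$, choose $m$ distinct elements of $C_{\overline L}(\overline x)$, and
let $F$ be the finite subgroup generated by $x$ and one preimage of each. The
class of $\overline x$ in $\overline F$ has at least $|x^F|/|F\cap K|$ elements.
Hence
\[
|C_G(x)|\ge|C_F(x)|\ge|C_{\overline F}(\overline x)|\ge m.
\]
As $m$ is arbitrary, the lemma follows.
\end{proof}

\section{Word values and open centralisers}\label{sec:fc}

Throughout this section $v=v(x_1,\dots,x_k)$ is a word. The key step is to
multiply infinitely many tuples which commute with one another. Cantor set
arguments for counting word values appear in~\cite{DKS}. Here the commutation
allows us to compute the resulting values for an arbitrary word.

\begin{lemma}\label{lem:key}
Let $G$ be a profinite group, let $D$ be an abstract subgroup of its FC-centre,
and let $M$ be the closure of $D$.
\begin{enumerate}
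\item[\textup{(i)}] If $v$ takes fewer than $2^{\aleph_0}$ values in $M$, then
$G$ has an open normal subgroup $N$ such that $v$ is an identity in $D\cap N$.
\item[\textup{(ii)}] If every $v$-value of $M$ has open centraliser in $G$, then
$G$ has an open normal subgroup $N$ which centralises all $v$-values of
$D\cap N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the conclusion of (i) or of (ii) fails. We construct open normal
subgroups $G=N_0\ge N_1\ge\cdots$, tuples $t_1,t_2,\dots$ and non-trivial
elements $z_1,z_2,\dots$ as follows. Assume that $N_{j-1}$ has been defined.

In case (i), choose $t_j\in(D\cap N_{j-1})^{(k)}$ with $z_j:=v(t_j)\ne1$. In
case (ii), choose $t_j\in(D\cap N_{j-1})^{(k)}$ and $y_j\in N_{j-1}$ with
$z_j:=[v(t_j),y_j]\ne1$. The entries of $t_j$ have open centralisers. So in
either case there is an open normal subgroup $N_j\le N_{j-1}$ which centralises
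these entries and does not contain $z_j$.

If $i<j$, then $N_{j-1}\le N_i$. Consequently the entries of $t_j$, and in case
(ii) also $y_j$, commute with the entries of $t_i$.

Let $S$ be a set of positive integers. Write $s_{S,j}\in D^{(k)}$ for the
coordinatewise product of the tuples $t_i$ with $i\in S$ and $i\le j$. Since the
entries of $t_{j+1}$ lie in $N_j$, the non-empty closed sets
\[
M^{(k)}\cap s_{S,j}N_j^{(k)},\qquad j=1,2,\dots,
\]
form a descending chain. By compactness they have a common point $s_S$. Put
$u_S=v(s_S)$, which is a $v$-value of $M$. The entries of distinct tuples $t_i$
commute, so for every $j$ we have
\begin{equation}\label{eq:product}
u_S\equiv v(s_{S,j})=\prod_{i\in S,\ i\le j}v(t_i)\pmod{N_j}.
\end{equation}

(i) Let $S$ and $S'$ be distinct, and let $j$ be the least integer belonging to
exactly one of them, say to $S$. By~\eqref{eq:product} we have
$u_S\equiv u_{S'}z_j\pmod{N_j}$. As $z_j\notin N_j$, it follows that
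$u_S\ne u_{S'}$. So $v$ takes at least $2^{\aleph_0}$ values in $M$, a
contradiction.

(ii) Let $S$ be the set of all positive integers and put $u=u_S$. Since $y_j$
commutes with $v(t_i)$ for $i<j$, equation~\eqref{eq:product} gives
\[
[u,y_j]\equiv z_j\not\equiv1\pmod{N_j}.
\]
Every element of $C_G(u)N_j$ commutes with $u$ modulo $N_j$. Therefore $y_j$
lies in $C_G(u)N_{j-1}$ but not in $C_G(u)N_j$. The subgroups $C_G(u)N_j$ thus
form an infinite strictly descending chain above $C_G(u)$. This is impossible,
as $C_G(u)$ is open.
\end{proof}

We now pass from $D\cap N$ to the whole of $M$.

\begin{theorem}\label{thm:dense}
Let $G$ be a profinite group, let $D$ be an abstract subgroup of its FC-centre,
and let $M$ be the closure of $D$.
\begin{enumerate}
\item[\textup{(i)}] If $v$ takes fewer than $2^{\aleph_0}$ values in $M$, then
$v(M)$ is finite.
\item[\textup{(ii)}] If every $v$-value of $M$ has open centraliser in $G$, then
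$C_G(v(M))$ is open in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N$ be given by the corresponding part of Lemma~\ref{lem:key}. The group $D$
is an FC-group and $D\cap N$ has finite index in it. By
Lemma~\ref{lem:FC}(iii), there is a finitely generated abstract normal subgroup
$F$ of $D$ with $D=F(D\cap N)$. Working modulo $F$, we see that every $v$-value
of $D$ has the form
\begin{equation}\label{eq:form}
f\,v(t),\qquad\text{with } f\in F \text{ and } t\in(D\cap N)^{(k)}.
\end{equation}

(i) Here $v(t)=1$ in~\eqref{eq:form}, so all $v$-values of $D$ lie in $F$. They
also have finite order. Indeed, if $v$ is a commutator word, then they lie in
$D'$ and Lemma~\ref{lem:FC}(ii) applies. Otherwise $M$ is periodic by
Lemma~\ref{lem:few}(ii). Hence they all lie in the subgroup $E$ of elements of
finite order in $F$, which is finite by Lemma~\ref{lem:FC}(i). Since $E$ is
closed and $D$ is dense in $M$, all $v$-values of $M$ lie in $E$. So
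$v(M)\le E$.

(ii) The group $F$ is generated by finitely many elements with open
centralisers, so $C=N\cap C_G(F)$ is open. By the choice of $N$, the subgroup
$C$ centralises every element of the form~\eqref{eq:form}. By continuity it
centralises all $v$-values of $M$, and therefore it centralises $v(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $D$ be the abstract subgroup generated by the $w$-values of $G$. It lies in
the FC-centre of $G$ and its closure is $M=w(G)$. Every $w$-value of $M$ is a
$w$-value of $G$, so Theorem~\ref{thm:dense}(ii) shows that $C=C_G(w(w(G)))$ is
open.

The subgroup $C$ is normal. Put $d=|G:C|$ and let $y$ be a new variable. Then
$[w^{(2)},y^d]$ is an identity in $G$, and it is non-trivial by
Lemma~\ref{lem:iterate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restricted}]
We may assume that $G$ is infinite. We claim that $G$ has an open subgroup $L$
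all of whose elements have infinite centraliser in $G$.

Suppose first that some $w$-value $u$ has infinite order. Then $C_G(u)$ is
infinite, so it is open by hypothesis. We take $L=C_G(u)$, noting that the
centraliser of each element of $L$ contains $u$. Now suppose that all $w$-values
have finite order. Then $w$ is not a commutator word, so for some $e\ne0$ all
$e$th powers are $w$-values. Hence $G$ is periodic, and the claim follows from
Lemma~\ref{lem:periodic}.

The $w$-values of $L$ lie in $L$ and have restricted centralisers in $G$, so
their centralisers are open. By Theorem~\ref{thm:open}, the subgroup
$C_L(w(w(L)))$ is open in $L$. Let $T$ be an open normal subgroup of $G$
contained in it. Then $w(w(T))$ lies in $T\cap w(w(L))$, and so it is central in
$T$.
\end{proof}

Theorem~\ref{thm:open} also has a consequence for residually finite groups. In
this statement verbal subgroups are taken in the abstract sense.

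\begin{corollary}
Let $w$ be a non-trivial word and let $\Gamma$ be a residually finite group in
which every $w$-value has at most $m$ conjugates. Then the centraliser of
$w(w(\Gamma))$ has finite index in $\Gamma$.
\end{corollary}

\begin{proof}
The hypothesis on conjugates passes to the finite quotients of $\Gamma$, and
hence to its profinite completion $G$. By Theorem~\ref{thm:open}, an open
subgroup of $G$ centralises $w(w(G))$. Its intersection with $\Gamma$ has finite
index in $\Gamma$ and centralises $w(w(\Gamma))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The main result now follows from the first part of Theorem~\ref{thm:dense}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:few}(i), the abstract subgroup $D$ generated by the $w$-values
lies in the FC-centre of $G$. Its closure is $M=w(G)$. Since $w$ takes fewer
than $2^{\aleph_0}$ values in $M$, Theorem~\ref{thm:dense}(i) shows that
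$w(M)=w(w(G))$ is finite.

Let $e$ be the order of this subgroup. Then $(w^{(2)})^e$ is an identity in $G$.
It is non-trivial by Lemma~\ref{lem:iterate}, as free groups are torsion-free.
\end{proof}

We note that $w(G)$ is therefore finite if and only if its image in $G/w(w(G))$
is finite. So a word $w$ is strongly concise if and only if it is strongly
concise in the profinite groups satisfying the identity $w^{(2)}$.

\section{A coset identity without an identity}\label{sec:coset}

All groups in this section are abstract. We use the following properties of the
$n$-periodic product.

\begin{theorem}[Adian \cite{Adian}; see also \cite{AA}]\label{thm:adian}
Let $n\ge665$ be odd, and let $A$ and $B$ be groups without involutions. The
free product $A*B$ has a quotient $\Gamma=(A*B)/R$ such that
\begin{enumerate}
\item[\textup{(i)}] $R$ is the normal closure of a set of $n$th powers;
\item[\textup{(ii)}] the natural maps from $A$ and $B$ to $\Gamma$ are
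injective;
\item[\textup{(iii)}] every $g\in\Gamma$ which is not conjugate to an element of
$A$ or of $B$ satisfies $g^n=1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
Let
\[
A=\langle a_0,a_1,a_2,a_3\mid a_{i+1}^{-1}a_ia_{i+1}=a_i^2
\text{ for } i\in\mathbb Z/4\mathbb Z\rangle
\]
be Higman's group~\cite{Higman}. It has no non-trivial finite quotient. It is an
amalgam of two torsion-free groups over a free group of rank~$2$, so it is
torsion-free and contains a non-abelian free group.

Choose an odd multiple $n\ge665$ of $|Q|$, and let $\Gamma$ be the group given
by Theorem~\ref{thm:adian} with $B=Q$. It is finitely generated. The retraction
$A*Q\to Q$ with $A$ in its kernel kills all $n$th powers, so it induces an
epimorphism $\Gamma\to Q$. Its kernel $N$ is the normal closure of $A$ in
$\Gamma$.

An element $g\in\Gamma\setminus N$ is not conjugate to an element of $A$. So
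either it is conjugate to an element of $Q$, or Theorem~\ref{thm:adian}(iii)
applies to it. In both cases $g^n=1$, which proves (i).

The group $N$ contains $A$ and is generated by conjugates of $A$. Each of these
maps trivially to any finite quotient of $N$. This proves (ii).

By (i), the word $x^n$ vanishes on every non-trivial coset of $N$, so it is a
coset identity of $\Gamma$. By (ii), neither $\Gamma$ nor $N$ satisfies an
identity. Finally, $N$ has no proper subgroup of finite index, so a coset
identity of $N$ would be an identity of $N$. Hence $N$ has no coset identity.
\end{proof}

\end{document}
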